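# A short proof of posterior contraction in Wasserstein metrics on the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae, De Blasi and Walker proved that a Kullback–Leibler prior mass condition and a moment bound imply posterior contraction in $W_p^p$. Their proof uses multiscale couplings and a growing family of tests. We give a self-contained proof of about one page, using one test and one truncated Lipschitz function. The proof also removes their logarithmic loss at $p=1$ and their restriction $\varepsilon_n\ge\sqrt{(\log n)/n}$, which they conjectured to be unnecessary.

## 1. Known and new results

### Setting

For probability measures on $\mathbb R$ and $1\le p<\infty$, write $Pg=\int g\,dP$ and
$$M_r(P)=\int|x|^r\,dP(x),\qquad W_p^p(P,Q)=\inf_\pi\int|x-y|^p\,d\pi(x,y),$$
where $\pi$ ranges over the couplings of $P$ and $Q$. Let $F_P$ be the distribution function of $P$.

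The observations $X=(X_1,\dots,X_n)$ are i.i.d. from $P_0$. Their empirical measure is $\mathbb P_n$, and $\mathrm E$ is expectation under $P_0^n$. The prior $\Pi$ may depend on $n$. It is carried by measures $P$ with jointly measurable densities $f_P(x)$ relative to a fixed $\sigma$-finite measure. The law $P_0$ has density $f_0$ and distribution function $F_0$. The posterior is
$$\Pi(B\mid X)=\frac1{D_n}\int_B L_n\,d\Pi,\qquad L_n(P)=\prod_{i=1}^n\frac{f_P}{f_0}(X_i),\qquad D_n=\int L_n\,d\Pi .$$
The prior mass condition for a sequence $\varepsilon_n>0$ is that, for all large $n$,
$$\Pi(\mathcal K_n)\ge e^{-n\varepsilon_n^2},\qquad \mathcal K_n=\Big\{P:\ P_0\log\frac{f_0}{f_P}\le\varepsilon_n^2,\ \ P_0\Big(\log\frac{f_0}{f_P}\Big)^2\le\varepsilon_n^2\Big\}.\tag{KL}$$

### Previous results

The main theorem of Chae, De Blasi and Walker is the following.

**Theorem A** ([3, Theorem 3.2]). *Assume* (KL) *with $\varepsilon_n\downarrow0$ and $\varepsilon_n\ge\sqrt{(\log n)/n}$. Suppose that, for some $K,\delta>0$, we have $M_{2p+\delta}(P_0)<\infty$ and $\Pi(M_{2p+\delta}(P)>K\mid X)\to0$ in probability. Then, for some constant $K'$,*
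$$\Pi\big(W_p^p(P,P_0)\ge K'r_n\mid X\big)\to0\quad\text{in probability},$$
*where $r_n=\varepsilon_n$ if $p>1$, and $r_n=\varepsilon_n\log(1/\varepsilon_n)$ if $p=1$.*

For $p=1$, the statement in the arXiv version displays $\varepsilon_n+\log(1/\varepsilon_n)$. We have quoted the stronger rate that its proof gives.

That proof cuts the line into dyadic shells, and each shell into dyadic cells at many scales. It bounds $W_p^p$ by weighted discrepancies of cell masses, using couplings from [4, 5]. It then tests every cell at its own threshold with Bernstein-type inequalities and takes a union bound. See Lemmas 8.1–8.5, 8.7, 8.8 and Theorem 8.9 of [3], which are followed by separate adaptations for $p>1$ and $p=1$. Theorem 8.9 removes the logarithm at $p=1$, but requires additional bounds on the masses of small cells.

Rousseau and Scricciolo [9, Theorem B.1] extend the case $p=1$ to $\mathbb R^d$, keeping both a logarithmic factor and the restriction on $\varepsilon_n$. Their earlier preprint [8, Section B.1] builds tests from a Dvoretzky–Kiefer–Wolfowitz-type inequality for $W_1$. As explained below, moment bounds alone do not give an exponential inequality of that kind. I know of no earlier proof of Theorem A in full that avoids the multiscale construction.

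### What is new

**Theorem 1.** *Let $1\le p<\infty$, and assume* (KL) *with $n\varepsilon_n^2\to\infty$. Suppose that $M_{2p+\delta}(P_0)<\infty$ for some $\delta>0$. Let $K>0$ satisfy $M_{2p}(P_0)\le K$ and $\Pi(M_{2p}(P)>K\mid X)\to0$ in probability. Then*
$$\Pi\big(W_p^p(P,P_0)\ge 2^{p+2}\sqrt K\,\varepsilon_n\mid X\big)\to0\quad\text{in probability}.$$

Since $M_{2p}\le1+M_{2p+\delta}$, Theorem A follows after enlarging $K$. Theorem 1 is stronger in three ways:

1. There is no logarithm at $p=1$.
2. Only $n\varepsilon_n^2\to\infty$ is required, as conjectured in [3] just before Theorem 3.2.
3. The posterior moment condition has order $2p$ instead of $2p+\delta$.

Section 2 is the entire proof. Section 3 gives two by-products.

### The idea

A change of variable reduces the theorem to $p=1$. We then use the obvious test, which rejects $P_0$ when $W_1(\mathbb P_n,P_0)$ is large.

This test is considered and set aside in [3, Section 3]. There its error under an alternative $P$ is bounded, through the triangle inequality, by the *upper* tail of $W_1(\mathbb P_n,P)$. That tail can decay polynomially, because a single observation with $|X_1|>n(t+M_1(P))$ forces $W_1(\mathbb P_n,P)>t$.

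However, the error is really a *lower* tail of $W_1(\mathbb P_n,P_0)$. A single Lipschitz function bounds $W_1$ from below, and it stays Lipschitz when truncated. This gives an exponential bound from second moments alone (Lemma 2), and replaces the whole multiscale construction.

The other ingredients are classical, and we prove them as we go. The Bayesian steps are those of Schwartz [10] and Ghosal, Ghosh and van der Vaart [6]. Building the test from an estimator follows Giné and Nickl [7]. For the one-dimensional transport facts see [1]; inequality (3) below is a form of a bound usually attributed to Èbralidze. Truncating before a Chernoff bound is standard in heavy-tailed mean estimation, as in [2].

## 2. Proof of Theorem 1

Recall that, for $P$ and $Q$ with finite first moments,
$$W_1(P,Q)=\int|F_P-F_Q|\,dx=\max\{Ph-Qh:\ h\text{ is 1-Lipschitz},\ h(0)=0\}.\tag{1}$$
Indeed, every such $h$ satisfies $Ph-Qh\le W_1(P,Q)$ by the definition of $W_1$. The cost of the quantile coupling is the area between the graphs of $F_P$ and $F_Q$, so $W_1(P,Q)\le\int|F_P-F_Q|$. By Fubini's theorem, this integral equals $Ph-Qh$ for $h(x)=\int_0^x\operatorname{sgn}(F_Q-F_P)$.

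**Lemma 2.** *If $M_2(P)\le K$ and $M_2(Q)\le K$, then for all $n\ge1$ and $t>0$,*
$$P^n\big\{W_1(\mathbb P_n,Q)\le W_1(P,Q)-t\big\}\le e^{-nt^2/(12K)}.$$

*Proof.* Let $h$ attain the maximum in (1). For $\lambda>0$, let $g$ be $h$ clipped to the interval $[-1/\lambda,1/\lambda]$. Then $g$ is 1-Lipschitz, $|g(x)|\le|h(x)|\le|x|$, and
$$|h(x)-g(x)|\le|x|\,\mathbf 1\{|x|>1/\lambda\}\le\lambda x^2 .$$
Therefore
$$W_1(\mathbb P_n,Q)\ge\mathbb P_ng-Qg\ge W_1(P,Q)-2K\lambda-(Pg-\mathbb P_ng).$$
So the event in the lemma implies $Pg-\mathbb P_ng\ge t-2K\lambda$.

Since $|\lambda g|\le1$, and $e^{-u}\le1-u+u^2$ for $|u|\le1$, we have $Pe^{-\lambda g}\le e^{-\lambda Pg+K\lambda^2}$. By Markov's inequality, the event has probability at most
$$e^{-n\lambda(t-2K\lambda)}\big(Pe^{\lambda(Pg-g)}\big)^n\le e^{-n\lambda t+3nK\lambda^2}.\tag{2}$$
Take $\lambda=t/(6K)$. ∎

We now prove the theorem. Write $\varepsilon=\varepsilon_n$, and take $n$ large enough for (KL) to hold.

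**Step 1: reduction to $p=1$.** Let $T(x)=\operatorname{sgn}(x)|x|^p$. For $a\ge b\ge0$, we have $(a-b)^p\le a^p-b^p$ and $(a+b)^p\le2^{p-1}(a^p+b^p)$. Hence $|x-y|^p\le2^{p-1}|T(x)-T(y)|$ for all real $x,y$. Since $T$ is a homeomorphism, the image measures satisfy
$$W_p^p(P,P_0)\le2^{p-1}W_1(T_\#P,T_\#P_0),\qquad M_r(T_\#P)=M_{pr}(P).\tag{3}$$
Applying $T$ to the data, the model and the dominating measure leaves all likelihood ratios unchanged. It therefore preserves (KL) and the posterior. So we may assume $p=1$, with $\delta/p$ renamed $\delta$.

**Step 2: the test.** Put
$$A_n=\{W_1(\mathbb P_n,P_0)\le\sqrt K\,\varepsilon\},\qquad B_n=\{P:\ M_2(P)\le K,\ W_1(P,P_0)\ge8\sqrt K\,\varepsilon\}.$$
Lemma 2, with $Q=P_0$ and $t=7\sqrt K\,\varepsilon$, gives
$$P^n(A_n)\le e^{-4n\varepsilon^2}\qquad\text{for every }P\in B_n.\tag{4}$$
By (1) and the formula for the binomial variance,
$$\mathrm E\,W_1(\mathbb P_n,P_0)=\int\mathrm E|F_{\mathbb P_n}-F_0|\,dx\le\frac1{\sqrt n}\int\sqrt{F_0(1-F_0)}\,dx .$$
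The last integral is finite, because $F_0(x)(1-F_0(x))\le\min\{1,\,M_{2+\delta}(P_0)|x|^{-2-\delta}\}$. Thus $\mathrm E\,W_1(\mathbb P_n,P_0)=o(\varepsilon)$, and Markov's inequality gives $P_0^n(A_n^c)\to0$.

**Step 3: the denominator.** Let $\ell(x)$ be the average of $\log(f_0/f_P)(x)$ over $P\sim\Pi(\cdot\mid\mathcal K_n)$. Fubini's theorem and Jensen's inequality give $P_0\ell\le\varepsilon^2$, $P_0\ell^2\le\varepsilon^2$ and
$$D_n\ge\Pi(\mathcal K_n)\exp\Big(-\sum_{i=1}^n\ell(X_i)\Big).$$
By (KL) and Chebyshev's inequality,
$$P_0^n\big(D_n<e^{-3n\varepsilon^2}\big)\le P_0^n\Big(\sum_{i=1}^n\ell(X_i)>2n\varepsilon^2\Big)\le\frac1{n\varepsilon^2}.\tag{5}$$

**Step 4: Bayes' formula.** Since $\mathrm E[\mathbf 1_{A_n}L_n(P)]\le P^n(A_n)$, for every $d>0$ we have
$$\mathrm E\,\Pi(B_n\mid X)\le P_0^n(A_n^c)+P_0^n(D_n<d)+\frac1d\int_{B_n}P^n(A_n)\,d\Pi(P).\tag{6}$$
Take $d=e^{-3n\varepsilon^2}$. By (4) and (5),
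$$\mathrm E\,\Pi(B_n\mid X)\le P_0^n(A_n^c)+\frac1{n\varepsilon^2}+e^{-n\varepsilon^2}\longrightarrow0 .$$
By assumption, $\Pi(M_2(P)>K\mid X)\to0$ in probability. Hence $\Pi(W_1(P,P_0)\ge8\sqrt K\,\varepsilon\mid X)\to0$ in probability, which proves Theorem 1. ∎

## 3. Two by-products

Neither result in this section is needed for Theorem 1. Both use the bound
$$\mathrm E|F_{\mathbb P_n}(x)-F_0(x)|\le\min\Big\{\sqrt{S(|x|)/n},\ 2S(|x|)\Big\},\qquad S(u)=P_0(|X_1|\ge u).\tag{7}$$
To see it, note that the empirical frequency of an event of probability $s$ has mean absolute deviation at most $\min\{\sqrt{s/n},2s\}$. Apply this to $(-\infty,x]$ when $x<0$, and to $(x,\infty)$ when $x\ge0$.

### The endpoint $\delta=0$

Theorem A assumes $\delta>0$, and [3] shows by example that $\delta<0$ is not enough. The remaining case also follows from our proof.

**Corollary 3.** *Theorem A holds with $\delta=0$, and with $r_n=\varepsilon_n$ for every $p\ge1$.*

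*Proof.* Enlarge $K$ so that $M_{2p}(P_0)\le K$, and reduce to $p=1$. Section 2 used $\delta>0$ only to show that $\mathrm E\,W_1(\mathbb P_n,P_0)=o(\varepsilon_n)$.

We have $2\int_0^\infty uS(u)\,du=M_2(P_0)\le K$. For $1\le a\le\sqrt n$, inequality (7) and the Cauchy–Schwarz inequality give
$$\frac{\sqrt n}2\,\mathrm E\,W_1(\mathbb P_n,P_0)\le a+\int_a^{\sqrt n}\!\sqrt S\,du+2\sqrt n\int_{\sqrt n}^\infty\! S\,du\le a+\Big(\log n\int_a^\infty uS(u)\,du\Big)^{1/2}+K .$$
Divide by $\sqrt{\log n}$, let $n\to\infty$, and then let $a\to\infty$. This shows that $\mathrm E\,W_1(\mathbb P_n,P_0)=o\big(\sqrt{(\log n)/n}\big)=o(\varepsilon_n)$. ∎

### Consistency

The same test proves the consistency theorem of [3], whose full form is also proved there by the multiscale method.

**Proposition 4** ([3, Theorem 2.2]). *Let $U_\eta=\{P:P_0\log(f_0/f_P)<\eta\}$, and suppose that $\liminf_n\Pi(U_\eta)>0$ for every $\eta>0$. Suppose also that, for some $K,\delta>0$, we have $M_{p+\delta}(P_0)<\infty$ and $\Pi(M_{p+\delta}(P)>K\mid X)\to0$ in probability. Then $\Pi(W_p(P,P_0)>t\mid X)\to0$ in probability for every $t>0$.*

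*Proof.* Reduce to $p=1$ as in Step 1. After decreasing $\delta$ and enlarging $K$, we may assume that $q=1+\delta\le2$ and $M_q(P_0)\le K$. Fix $t>0$, and now put
$$A_n=\{W_1(\mathbb P_n,P_0)\le t\},\qquad B_n=\{P:\ M_q(P)\le K,\ W_1(P,P_0)\ge2t\}.$$
By (7) and dominated convergence, $\mathrm E\,W_1(\mathbb P_n,P_0)\to0$. Hence $P_0^n(A_n^c)\to0$.

In the proof of Lemma 2, use the bounds $|h-g|\le\lambda^{q-1}|x|^q$ and $(\lambda g)^2\le\lambda^q|x|^q$. The right side of (2) becomes $e^{-n\lambda t+3nK\lambda^q}$. Since $q>1$, a small fixed $\lambda$ gives a constant $c>0$ such that $P^n(A_n)\le e^{-3cn}$ for all $P\in B_n$.

For the denominator, let $Z=\int L_n\,d\Pi(\cdot\mid U_\eta)$. Then $\mathrm EZ\le1$, and $\mathrm E(-\log Z)\le n\eta$ by Jensen's inequality. The variable $Z-\log Z$ is nonnegative, and $D_n\ge\Pi(U_\eta)Z\ge e^{-cn}Z$ for large $n$. Therefore
$$P_0^n(D_n<e^{-2cn})\le P_0^n(Z-\log Z>cn)\le\frac{1+n\eta}{cn}.$$
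As $\eta$ is arbitrary, the left side tends to $0$. Now (6) with $d=e^{-2cn}$ gives $\mathrm E\,\Pi(B_n\mid X)\to0$. Together with the posterior moment assumption, this proves the claim, since $t$ is arbitrary. ∎
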